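\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\title{Hard Edge Universality and Functional Central Limit Theorems\\ for Determinantal Point Processes in $\C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the determinantal point process of weighted polynomials in $d$ complex variables, confined to a compact domain by a hard wall. The wall and the potential are only required to be of class $C^3$; no symmetry or (pseudo)convexity is assumed. We find the hard-edge limit of the correlation kernel and the part of the Monge--Amp\`ere equilibrium measure carried by the wall. We then prove functional central limit theorems for depth-dependent linear statistics and for their first hitting times. In the limit, the distances to the wall fluctuate like independent exponential random variables. The law of their rates is given explicitly by the Levi form of the wall, the complex Hessian of the potential, and the two normal derivatives of the weighted extremal function. The proof rests on an anisotropic expansion of the extremal function, obtained by sliding it along the wall, and on a comparison of masses that removes all non-degeneracy assumptions.
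\end{abstract}

\section{Introduction}

When a determinantal point process built from weighted polynomials of degree at most $n$ is forced to stay in a given domain, a positive fraction of the particles may be pressed against the boundary, the \emph{hard wall}. Macroscopically, these particles form a singular component of the equilibrium measure. Microscopically, they fill a layer of thickness $O(1/n)$, the \emph{hard edge}. One would like to know the local limit of the process in this layer, and the fluctuations of the number of particles at a given depth.

Most of what is known concerns the plane and relies on rotational symmetry. The limiting kernel appears for truncated unitary matrices in K.~\.Zyczkowski and H.-J.~Sommers~\cite{ZS}, and for radial potentials in S.-M.~Seo~\cite{Seo} and in Y.~Ameur, C.~Charlier, and J.~Cronvall~\cite{ACC}. Exponential moments of disk counting statistics were expanded by Y.~Ameur, C.~Charlier, J.~Cronvall, and J.~Lenells~\cite{ACCL}. Our starting point is the paper of S.~Berezin~\cite{B} on the constrained Mittag-Leffler ensemble. It shows that the depths of the hard-edge particles are well approximated by independent exponential random variables with uniformly spread rates, and it derives functional central limit theorems from this fact. The independence comes from an observation of E.~Kostlan~\cite{K}, which is tied to the symmetry. Without symmetry, the planar kernel was analyzed for fixed weights by D.~S.~Lubinsky~\cite{L} and V.~Totik~\cite{T}. Recently, J.~Cronvall and A.~Wennman~\cite{CW} proved its universality for real-analytic potentials and real-analytic Jordan walls lying in the interior of the droplet.

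In several complex variables, the macroscopic limit was identified by R.~J.~Berman, S.~Boucksom, and D.~Witt Nystr\"om~\cite{BBWN}. Bulk universality and a central limit theorem in the bulk are due to R.~J.~Berman~\cite{Ber18}. Much less is known at a wall. The sphere was computed by T.~Bloom and B.~Shiffman~\cite{BS}. The closest work is again due to R.~J.~Berman. He introduced the local model and proved Morse-type upper bounds in~\cite{Ber05}, and in~\cite{Ber10} he obtained the asymptotics of the kernel for strictly pseudoconcave domains under a compatibility condition between the curvature of the weight and that of the boundary. To the best of our knowledge, the general case has remained open.

The difficulty for $d\ge 2$ is that the equilibrium measure is no longer a Laplacian. It is the Monge--Amp\`ere measure of an extremal function $V$, which solves a degenerate nonlinear obstacle problem and is a priori only Lipschitz. The hard-edge window has size $1/n$ in the complex normal direction and $1/\sqrt n$ in the complex tangential directions. Across such a window, a Lipschitz bound allows $nV$ to vary by $\sqrt n$, whereas one needs to know $nV$ up to $o(1)$.

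We treat every $C^3$ wall and every $C^3$ potential, in every dimension. The wall may cross the free droplet or miss it, and its Levi form may change signature. We prove that the rescaled kernel converges, we compute the equilibrium measure on the wall, and we establish functional central limit theorems for linear statistics and their first hitting times. It turns out that the picture of independent exponential depths from~\cite{B} survives in full generality, while the uniform law of the rates is special to the plane. In general, the rates $\lambda$ above a point of the wall have density proportional to $\det(\Theta+\lambda L)$, where $L$ is the Levi form and $\Theta$ is the tangential complex Hessian of the potential. They range between the inner and the outer normal derivative of the difference between $V$ and the potential.

Bounding the kernel from above by a Paley--Wiener argument, and from below by superposing peak functions, follows the strategy of~\cite{CW}. Matching a local upper bound against the total mass is an idea we take from R.~J.~Berman~\cite{Ber09,Ber10}. The new step is the expansion of $V$ at the wall. We obtain it by comparing $V$ with its images under affine maps that preserve the wall to second order. Comparison with translates or automorphic images goes back to J.~B.~Walsh~\cite{W} and to E.~Bedford and B.~A.~Taylor~\cite{BT}; here the maps are only approximate symmetries, and a barrier absorbs the error. The barrier need not exist for the given potential. We show that it exists after an arbitrarily small perturbation, and that this suffices.

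\section{Preliminaries}

Fix $d\ge1$. Let $\Omega\subset\C^d$ be the closure of a bounded open set with $C^3$ boundary $\Gamma$, and let $Q\in C^3(\C^d)$ be real-valued. These are our only standing assumptions. We write $dA$ for the Lebesgue measure, $\sigma$ for the surface measure on $\Gamma$, $\nu$ for the outer unit normal, and $\rho$ for the signed distance to $\Gamma$, negative inside $\Omega$. In a tubular neighborhood $\{|\rho|<r_0\}$, the function $\rho$ is $C^3$ and the nearest point $\pr(z)\in\Gamma$ is well defined. The letters $c,C$ stand for positive constants independent of $n$.

The polynomials of total degree at most $n$ form a space of dimension $N=\binom{n+d}{d}\sim n^d/d!$. Equip it with the norm $\|p\|^2=\int_\Omega|p|^2e^{-nQ}dA$, and let $K_n$ be its reproducing kernel. We denote by $\mathscr Z_n$ the determinantal point process with kernel $K_n$ with respect to $e^{-nQ}\one_\Omega\,dA$. Its $N$ particles have joint density proportional to
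\[
\Big|\det\big(z_j^{\alpha}\big)_{1\le j\le N,\ |\alpha|\le n}\Big|^2\prod_{j=1}^Ne^{-nQ(z_j)},\qquad z_1,\dots,z_N\in\Omega,
\]
and its intensity is the restriction to $\Omega$ of
\begin{equation}\label{eq:extremal}
B_n(z)=K_n(z,z)e^{-nQ(z)}=\max_{\|p\|=1}|p(z)|^2e^{-nQ(z)}.
\end{equation}

Set $\Lambda(z)=\log(1+|z|^2)$, and let $\mathscr L$ be the class of plurisubharmonic (psh) functions $\psi$ on $\C^d$ such that $\psi-\Lambda$ is bounded above. Call $\psi\in\mathscr L$ \emph{admissible} if $\psi\le Q$ on $\Omega$. The \emph{extremal function} $V$ is the supremum of all admissible functions, and we put
\[
u=V-Q.
\]
Lemma~\ref{lem:apriori} shows that $V$ is Lipschitz and admissible. The \emph{equilibrium measure} $\mu$ is the Monge--Amp\`ere measure $(dd^cV)^d$, normalized to have mass one. We will use three known facts.
\begin{itemize}
\item[(F1)] If $\sup_\Omega B_n=e^{o(n)}$, then $N^{-1}B_n\one_\Omega\,dA\to\mu$ weakly \cite[Theorem~B]{BBWN}.
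\item[(F2)] The operator $(dd^c\,\cdot)^d$ is weakly continuous along uniformly convergent sequences of continuous psh functions~\cite{BT}.
\item[(F3)] If $\psi$ is psh on $\C^d$ and $f$ is a $\bar\partial$-closed $(0,1)$-form with $\int|f|^2e^{-\psi}dA<\infty$, then $\bar\partial v=f$ has a solution with $\int|v|^2e^{-\psi-2\Lambda}dA\le\int|f|^2e^{-\psi}dA$ \cite[Theorem~4.4.2]{H}.
\end{itemize}

We now introduce the hard-edge scaling. To each $y\in\Gamma$ attach, measurably in $y$, unitary coordinates $z=(z',z_d)\in\C^{d-1}\times\C$ centered at $y$ in which $\nu(y)=e_d$. Set
\[
[z]=|z'|+|z_d|^{1/2},
\]
so that $\rho(z)=O([z]^2)$. With subscripts denoting complex derivatives at $y$, define the Hermitian forms
\[
L_y(z')=\sum_{j,k<d}\rho_{j\bar k}z_j\bar z_k,\qquad
\Theta_y(z')=\sum_{j,k<d}Q_{j\bar k}z_j\bar z_k,\qquad
H_{y,\lambda}=\Theta_y+\lambda L_y .
\]
For $d=1$, the variable $z'$ is absent and $\det H_{y,\lambda}=1$. We also use the holomorphic polynomial $g_y=\frac12Q(y)+\sum_j Q_jz_j+\frac12\sum_{j,k} Q_{jk}z_jz_k$ and the coordinates
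\[
w'=z',\qquad w_d=z_d+\sum_{j,k<d}\rho_{jk}z_jz_k .
\]
Note that $[w]$ and $[z]$ are comparable. Put $\rho_y(w)=\re w_d+L_y(w')$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\rho=\rho_y(w)+O\big(|w'|^3+|w||w_d|\big),\qquad
Q-2\re g_y=\Theta_y(w')+O\big(|w'|^3+|w||w_d|\big).
\end{equation}
Let $\Phi_{n,y}(\zeta)$ be the point with $w=(\zeta'/\sqrt n,\zeta_d/n)$. The map $\Phi_{n,y}$ is a biholomorphism of $\C^d$ with real Jacobian $n^{-d-1}$. By~\eqref{eq:taylor},
\begin{equation}\label{eq:scaling}
n\rho(\Phi_{n,y}\zeta)\to\rho_y(\zeta),\qquad n(Q-2\re g_y)(\Phi_{n,y}\zeta)\to\Theta_y(\zeta'),
\end{equation}
uniformly in $y$ and locally uniformly in $\zeta$. The rescaled kernel is
\[
\K_{n,y}(\zeta,\eta)=n^{-d-1}K_n(\Phi_{n,y}\zeta,\Phi_{n,y}\eta)\,
e^{-ng_y(\Phi_{n,y}\zeta)-n\overline{g_y(\Phi_{n,y}\eta)}} .
\]

Next, we describe the candidates for the limit. Let $I\subset(0,\infty)$ be a bounded open interval, possibly empty, on which $H_{y,\lambda}\ge0$. Since $H_{y,\lambda}$ is affine in $\lambda$, it is either positive definite on all of $I$ or degenerate on all of $I$. For a bounded function $f$ on $[0,\infty)$ write
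\[
\widehat f(\lambda)=\int_0^\infty f(x)\,\lambda e^{-\lambda x}\,dx .
\]
If $F(\zeta)=\int_Ie^{\lambda\zeta_d/2}F_\lambda(\zeta')\,d\lambda$ and $f\ge0$, then Plancherel's theorem in the variable $\im\zeta_d$ gives
\begin{equation}\label{eq:plancherel}
\int_{\{\rho_y<0\}}f(-\rho_y)\,|F|^2e^{-\Theta_y}dA
=4\pi\int_I\widehat f(\lambda)\int_{\C^{d-1}}|F_\lambda|^2e^{-H_{y,\lambda}}dA\;\frac{d\lambda}{\lambda}.
\end{equation}
Let $\|F\|_y^2$ be this quantity for $f=1$. Let $\mathscr H_y^I$ be the space of all such $F$ with $\|F\|_y<\infty$ and with $F_\lambda$ entire for almost every $\lambda$. The Fock space on $\C^{d-1}$ with weight $e^{-H}$, $H\ge0$, has reproducing kernel $\pi^{1-d}\det H\,e^{H(\zeta',\eta')}$, where $H(\cdot,\cdot)$ is the polarization of $H$; the space is trivial if $H$ is degenerate. Hence the reproducing kernel of $\mathscr H^I_y$ is
\begin{equation}\label{eq:model}
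\K_y^I(\zeta,\eta)=\frac1{4\pi^d}\int_I\lambda\,\det H_{y,\lambda}\;
e^{\lambda(\zeta_d+\bar\eta_d)/2+H_{y,\lambda}(\zeta',\eta')}\,d\lambda .
\end{equation}

The relevant interval is read off from the extremal function. On the \emph{contact set} $\mathcal S=\{y\in\Gamma:u(y)=0\}$, define
\[
\lambda_-(y)=\liminf_{x\uparrow0}\frac{u(y+x\nu(y))}{x},\qquad
\lambda_+(y)=\limsup_{x\downarrow0}\frac{u(y+x\nu(y))}{x},\qquad
I_y=\big(\lambda_-(y),\lambda_+(y)\big).
\]
These functions are bounded, and $\lambda_-\ge0$ because $u\le0$ on $\Omega$. For $y\notin\mathcal S$, set $I_y=\varnothing$. Finally, let
\begin{equation}\label{eq:m}
\m(dy,d\lambda)=\frac{d!}{4\pi^d}\,\one[\lambda\in I_y]\,\det H_{y,\lambda}\;d\lambda\,\sigma(dy).
\end{equation}

Section~\ref{sec:kernel} is devoted to the limit of $\K_{n,y}$. We prove the functional central limit theorem for linear statistics in Section~\ref{sec:fclt}, and the one for the first hitting time in Section~\ref{sec:hitting}.

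\section{Hard-edge limit of the correlation kernel}\label{sec:kernel}

We say that $y\in\Gamma$ is \emph{regular} if, in the coordinates attached to $y$, some admissible function $\psi$ satisfies
\begin{equation}\label{eq:regular}
Q-C[z]^2\le\psi\le V-c|z|^2\qquad\text{near }y .
\end{equation}
Regular points belong to $\mathcal S$. Our main result is the following.

\begin{theorem}[Hard-edge universality]\label{thm:kernel}
For every $y\in\Gamma$ and $\lambda\in I_y$, the form $H_{y,\lambda}$ is positive semidefinite. Set $\K_y=\K_y^{I_y}$. Then the following statements hold.
\begin{itemize}
\item[(i)] At every regular point $y$, we have $\K_{n,y}\to\K_y$ locally uniformly on $\C^d\times\C^d$.
\item[(ii)] With no assumption of regularity, for every compact $E\subset\C^d$ the function $y\mapsto\sup_{E\times E}|\K_{n,y}-\K_y|$ tends to zero in measure on $(\Gamma,\sigma)$.
\item[(iii)] The restriction of $\mu$ to $\Gamma$ is the first marginal of $\m$, that is,
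\[
\one_\Gamma\,\mu(dy)=\frac{d!}{4\pi^d}\Big(\int_{I_y}\det(\Theta_y+\lambda L_y)\,d\lambda\Big)\,\sigma(dy).
\]
\end{itemize}
\end{theorem}

\begin{remark}
Whenever $\K_{n,y}\to\K_y$, the process $\Phi_{n,y}^{-1}(\mathscr Z_n)$ converges in law to the determinantal point process on $\{\rho_y<0\}$ with kernel $\K_y$ with respect to $e^{-\Theta_y}dA$. For $d=1$ and $\lambda_-=0$, a change of scale turns $\K_y$ into a multiple of the kernel $\int_0^1se^{-s(\zeta+\bar\eta)}ds$ of~\cite{L,Seo,CW}.
\end{remark}

\begin{remark}\label{rem:regular}
Let $\chi_y\ge0$ be a smooth function that equals $|z-y|^2$ near $y$ and is constant outside a small ball. Suppose that an admissible $\psi$ is $C^2$ and strictly psh near $y$, with $\psi(y)=Q(y)$. Then the gradient of $\psi-Q$ at $y$ is normal to $\Gamma$, and $\psi-c\chi_y$ satisfies~\eqref{eq:regular} for small $c$. So $y$ is regular. This covers all points of the wall that are interior to the droplet of the unconstrained problem and at which $Q$ is strictly psh: take for $\psi$ the unconstrained extremal function.

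It also covers $Q=0$ and every $y$ that lies on the boundary of a ball $\{|z-z_0|\le R\}$ containing $\Omega$: take $\psi=\log\frac{R^2+|z-z_0|^2}{2R^2}$. Thus, at every boundary point of a convex body with positive curvature, the reciprocal of the Christoffel function satisfies
\[
K_n(y,y)\sim\frac{\det L_y}{4\pi^d(d+1)}\,\big(n\lambda_+(y)\big)^{d+1}.
\]
\end{remark}

The proof has three parts. We first expand $V$ at regular points. We then turn this expansion into matching upper and lower bounds for the kernel, which gives~(i). Finally, we perturb $Q$ so that all of $\mathcal S$ becomes regular, and we compare the masses carried by the wall in the two problems.

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
The function $V$ is Lipschitz on $\C^d$ and admissible. Moreover,
\begin{gather}
B_n(z)\le Cn^{d+1}e^{nu(z)},\qquad z\in\C^d,\label{eq:BW}\\
B_n(z)\le Cn^d+\frac{Cn^{d+1}}{(1+n\dist(z,\Gamma))^2},\qquad z\in\Omega.\label{eq:dom}
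\end{gather}
\end{lemma}

\begin{proof}
\textbf{a)} The set $\Omega$ is a union of closed balls of some fixed radius $r_1$. Let $\mathcal B\subset\Omega$ be a closed ball of radius $r\in[r_1/2,r_1]$, and let $\psi\in\mathscr L$ satisfy $\psi\le Q$ on $\mathcal B$. We claim that
\begin{equation}\label{eq:barrier}
\psi(z)\le Q(z_0)+C|z-z_0|,\qquad z\in\C^d,\ z_0\in\mathcal B,
\end{equation}
with $C$ independent of $\psi$ and $\mathcal B$. For $z\notin\mathcal B$, restrict $\psi$ to the complex line through $z$ and the center of $\mathcal B$, with coordinate $t$ vanishing at the center. By the maximum principle, $\psi\le\widetilde Q+\log(|t|^2/r^2)$ for $|t|\ge r$, where $\widetilde Q$ is the bounded harmonic extension of $Q$ from the circle $|t|=r$. The right-hand side is uniformly Lipschitz because $Q\in C^3$. This gives~\eqref{eq:barrier} for the point $z_0\in\mathcal B$ nearest to $z$, and hence for every $z_0\in\mathcal B$. The same bound shows that $V-\Lambda$ is bounded above.

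By~\eqref{eq:barrier}, if $\psi$ is admissible, then so is $\psi(\cdot+\xi)-C|\xi|$ for every $\xi\in\C^d$. Therefore $V(z+\xi)\le V(z)+C|\xi|$. Being a continuous supremum of psh functions, $V$ is psh, and thus admissible.

\textbf{b)} Let $z\in\Omega$ and $\delta=\dist(z,\Gamma)\ge1/n$. Take the product, centered at $z$, of a ball in $\C^{d-1}$ of radius $cn^{-1/2}$ and a disk of radius $c\min(\delta,n^{-1/2})$. If $\delta<r_0$, let the disk lie in the complex normal direction at $\pr(z)$. For small $c$ this set is contained in $\Omega$, and on it $nQ$ differs from a real affine function by $O(1)$. The sub-mean value inequality gives $B_n(z)\le Cn^{d-1}\max(\delta^{-2},n)$.

Consequently, if $\|p\|=1$, the function $\frac1n\log\big(|p|^2/Cn^{d+1}\big)\in\mathscr L$ lies below $Q$ on $\{\rho\le-1/n\}$. Every point of $\Omega$ is within $1/n$ of a ball of radius $r_1-1/n$ contained in this set. By~\eqref{eq:barrier}, the function becomes admissible once $C$ is increased. This proves~\eqref{eq:BW}, which also gives~\eqref{eq:dom} for $\delta<1/n$.
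\end{proof}

In particular, (F1) applies, and $u\le C\max(\rho,0)$ near $\Gamma$. By~\eqref{eq:scaling} and~\eqref{eq:BW},
\begin{equation}\label{eq:normal}
\K_{n,y}(\zeta,\zeta)\le C\exp\big(\Theta_y(\zeta')+nu(\Phi_{n,y}\zeta)+o(1)\big).
\end{equation}
The kernels $\K_{n,y}$ are holomorphic in $(\zeta,\bar\eta)$, and by~\eqref{eq:normal} and the Cauchy--Schwarz inequality they are locally bounded, uniformly in $n$ and $y$. Such a kernel is determined by its values on the diagonal over any set of positive measure. Thus, to prove locally uniform convergence, it suffices to prove convergence on the diagonal at almost every point of some ball.

\subsection{Behavior of the extremal function at the wall}

Throughout this subsection, we fix $y\in\Gamma$ and work in the coordinates attached to it. The next lemma is the key step. It shows that, near $y$, the function $u$ is almost constant on the level sets of $\rho$.

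\begin{lemma}[Sliding along the wall]\label{lem:slide}
Let $\psi$ be admissible, with $\psi\le V-c|z|^2$ near $y$. If $\delta$ is small, $[z]\le\delta$, $[\tilde z]\le\delta$, and $\rho(z)=\rho(\tilde z)$, then
\[
u(\tilde z)\le u(z)+C\delta\,\big(V(z)-\psi(z)\big)+C\delta^3 .
\]
\end{lemma}

\begin{proof}
Fix a small ball $\mathcal B=\{|v|\le r\}$ on which the assumption holds. All constants below are independent of $\delta$, $z$, and $\tilde z$.

\textbf{a)} Take $\xi\in\C^d$ with $[\xi]=O(\delta)$, so that $\rho(\xi)=O(\delta^2)$. Let $\ell_\xi$ be the complex linear form whose real part is $D^2\rho(0)(\xi,\cdot)$, where $D^2$ is the real Hessian. Define the complex affine map
\[
\tau(v)=v+\xi-\big(\ell_\xi(v)+\rho(\xi)\big)e_d .
\]
Since $\rho\in C^3$, for $v\in\mathcal B$ we have
\[
\rho(v+\xi)=\rho(v)+\rho(\xi)+\re\ell_\xi(v)+O(\delta|v|^2+\delta^3).
\]
The last term in the definition of $\tau$ is $O(\delta|v|+\delta^2)$, and $\nabla\rho=e_d+O(|v|+\delta)$ on the segment from $v+\xi$ to $\tau(v)$. Hence
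\begin{equation}\label{eq:tau1}
\rho(\tau v)=\rho(v)+O(\delta|v|^2+\delta^3),\qquad v\in\mathcal B .
\end{equation}
As $\tau$ differs from the identity by an affine map of size $O(\delta)$, and $Q\in C^3$, the function $Q\circ\tau-Q$ has $C^2(\mathcal B)$-norm $O(\delta)$. So there is a real affine function $\alpha$, of size $O(\delta)$ on $\mathcal B$, such that
\begin{equation}\label{eq:tau2}
Q(\tau v)=Q(v)+\alpha(v)+O(\delta|v|^2),\qquad v\in\mathcal B .
\end{equation}

\textbf{b)} The function $W=V\circ\tau-\alpha$ is psh. The bound $u\le C\max(\rho,0)$, together with~\eqref{eq:tau1} and~\eqref{eq:tau2}, gives
\[
W\le Q+C_0(\delta|v|^2+\delta^3)\quad\text{on }\Omega\cap\mathcal B .
\]
Since $V$ is Lipschitz, we may also assume that $W\le V+C_0\delta$ on $\mathcal B$. Put $\theta=C_1\delta$ and
\[
\widetilde W=(1-\theta)W+\theta\psi-C_0\delta^3 .
\]
Choose $C_1$ so that $cC_1\ge C_0$ and $cC_1r^2>C_0$, and let $\delta$ be so small that $\theta\le1/2$. From $\psi\le V-c|v|^2$ we get $\widetilde W\le Q$ on $\Omega\cap\mathcal B$ and $\widetilde W<V$ on $\partial\mathcal B$. Therefore the function equal to $\max(\widetilde W,V)$ on $\mathcal B$, and to $V$ elsewhere, is admissible. By the definition of $V$, it follows that $\widetilde W\le V$ on $\mathcal B$, that is,
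\[
(1-\theta)(W-V)\le\theta(V-\psi)+C_0\delta^3 .
\]
By~\eqref{eq:tau2}, $W(z)-V(z)=u(\tau z)-u(z)+O(\delta^3)$. Thus
\begin{equation}\label{eq:tau3}
u(\tau z)\le u(z)+C\delta\big(V(z)-\psi(z)\big)+C\delta^3 .
\end{equation}

\textbf{c)} It remains to choose $\xi$. Put $\xi_0=(\tilde z'-z',0)$ and $\xi=\xi_0+ise_d$, where
\[
s=\im\big(\tilde z_d-z_d+\ell_{\xi_0}(z)\big)=O(\delta^2).
\]
Then $(\tau z)'=\tilde z'$ and $\im(\tau z)_d=\im\tilde z_d+O(\delta^3)$. By~\eqref{eq:tau1}, $\rho(\tau z)=\rho(\tilde z)+O(\delta^3)$. Since the derivative of $\rho$ in $\re z_d$ is close to one, the real parts of the last coordinates also agree up to $O(\delta^3)$. Hence $|\tau z-\tilde z|=O(\delta^3)$, and the claim follows from~\eqref{eq:tau3} because $u$ is locally Lipschitz.
\end{proof}

\begin{proposition}[Expansion at a regular point]\label{prop:expansion}
Let $y$ be regular. Then $\lambda_\pm=\lambda_\pm(y)$ are true limits, $\lambda_-\le\lambda_+$, and
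\begin{equation}\label{eq:expansion}
u(z)=\max\big(\lambda_-\rho(z),\lambda_+\rho(z)\big)+o([z]^2),\qquad z\to y .
\end{equation}
Moreover, $H_{y,\lambda}\ge0$ for $\lambda\in[\lambda_-,\lambda_+]$.
\end{proposition}

\begin{proof}
\textbf{a)} Put $f(x)=u(xe_d)$ for real $x$, and note that $\rho(xe_d)=x$ for small $x$. By~\eqref{eq:regular} and the bound $u\le C\max(\rho,0)$, we have $V-\psi\le C[z]^2$. Applying Lemma~\ref{lem:slide} to the points $z$ and $\rho(z)e_d$, in both orders, we find
\begin{equation}\label{eq:profile}
u(z)=f(\rho(z))+O([z]^3).
\end{equation}

\textbf{b)} The function $v(x+is)=(V-2\re g_y)\big((x+is)e_d\big)$ is subharmonic. By~\eqref{eq:profile}, it equals $f(x)+O(|x+is|^{3/2})$. For small $r>0$ put $R=r^{6/7}$, and consider the rectangle $0\le x\le r$, $|s|\le R$. Since $f$ is Lipschitz and $f(0)=0$, on the boundary of this rectangle $v$ lies below the harmonic function
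\[
\frac xr\,f(r)+CR^{3/2}+\frac{Cr}{R^2}\big(s^2+x(r-x)\big).
\]
The maximum principle at $s=0$ yields $f(x)\le\frac xrf(r)+Cr^{9/7}$. Thus
\[
\frac{f(x)}x\le\frac{f(r)}r+Cr^{2/7}
\]
for $r/2\le x\le r$. Iterating over dyadic scales extends this to all $0<x\le r$, with a larger $C$. Letting $x\downarrow0$ and then $r\downarrow0$, we see that $f(x)/x$ has a limit as $x\downarrow0$. The same argument applies to $f(-x)$.

\textbf{c)} Let $f_0(x)=\lambda_+x$ for $x\ge0$, and $f_0(x)=\lambda_-x$ for $x<0$. We have shown that $u=f_0(\rho)+o([z]^2)$. By~\eqref{eq:scaling}, the psh functions $n(V-2\re g_y)\circ\Phi_{n,y}$ converge locally uniformly to $\Theta_y+f_0(\rho_y)$, which is therefore psh. Restricting it to $\zeta'=0$ shows that $f_0$ is convex, so $\lambda_-\le\lambda_+$ and~\eqref{eq:expansion} holds. On the open sets $\{\pm\rho_y>0\}$, the limit equals $H_{y,\lambda_\pm}(\zeta')+\lambda_\pm\re\zeta_d$. Hence $H_{y,\lambda_\pm}\ge0$, and the same is true for all $\lambda$ in between.
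\end{proof}

To reach the remaining points of $\mathcal S$, we introduce the potentials
\[
Q_\eps=(1-\eps)Q+\eps\Lambda,\qquad 0\le\eps<1,
\]
and mark the associated objects by $\eps$. For $\eps'<\eps$ and $\theta=(1-\eps)/(1-\eps')$, we have $Q_\eps=\theta Q_{\eps'}+(1-\theta)\Lambda$. Therefore
\begin{equation}\label{eq:monotone}
V_\eps\ge\theta V_{\eps'}+(1-\theta)\Lambda,\qquad\text{that is,}\qquad
\frac{u_\eps}{1-\eps}\ge\frac{u_{\eps'}}{1-\eps'} .
\end{equation}

\begin{lemma}\label{lem:perturb}
Every $y\in\mathcal S$ is regular for $Q_\eps$, for each $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:monotone}, $u_\eps(y)=0$ for all $\eps$. Take $\chi_y$ as in Remark~\ref{rem:regular}, and choose $c>0$ such that $\Lambda-c\chi_y$ is psh. With $\eps'$ and $\theta$ as above, set
\[
\psi=\theta V_{\eps'}+(1-\theta)(\Lambda-c\chi_y).
\]
This function is Lipschitz and admissible for $Q_\eps$. It equals $V_\eps$ at $y$, and by~\eqref{eq:monotone} it is at most $V_\eps-(1-\theta)c|z|^2$ near $y$.

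First take $\eps'=0$. As $V_\eps-\psi\le C|z|$, Lemma~\ref{lem:slide} with $\tilde z=\rho(z)e_d$ gives
\[
u_\eps(z)\ge u_\eps(\rho(z)e_d)-C[z]^2\ge-C[z]^2 .
\]
This holds for every $\eps\in(0,1)$, with $C$ depending on $\eps$. Now take $\eps'=\eps/2$. Near $y$ we get $\psi-Q_\eps=\theta u_{\eps/2}-(1-\theta)c|z|^2\ge-C[z]^2$, so $\psi$ satisfies both inequalities in~\eqref{eq:regular}.
\end{proof}

\subsection{Upper and lower bounds for the kernel}

\begin{proposition}[Upper bound]\label{prop:upper}
Let $y\in\mathcal S$ and $0\le b\le a$. Suppose that $H_{y,\lambda}\ge0$ on $I=(b,a)$, and that $u\le\max(b\rho,a\rho)+o([z]^2)$ near $y$. Then
\[
\limsup_{n\to\infty}\K_{n,y}(\eta,\eta)\le\K_y^I(\eta,\eta),\qquad\eta\in\C^d .
\]
If $y\in\Gamma\setminus\mathcal S$, then $\K_{n,y}\to0$ locally uniformly.
\end{proposition}

\begin{proof}
The last claim follows from~\eqref{eq:normal}. For the first, let $p_n$ attain the maximum in~\eqref{eq:extremal} at $\Phi_{n,y}\eta$, and put $F_n=n^{-(d+1)/2}(p_ne^{-ng_y})\circ\Phi_{n,y}$. Then $|F_n(\zeta)|^2\le\K_{n,y}(\zeta,\zeta)$, with equality at $\eta$. Pass to a subsequence that realizes the upper limit and along which $F_n$ converges locally uniformly to an entire function $F$. By Fatou's lemma and~\eqref{eq:normal},
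\[
\int_{\{\rho_y<0\}}|F|^2e^{-\Theta_y}dA\le1,\qquad
|F|^2\le C\exp\big(\Theta_y+\max(b\rho_y,a\rho_y)\big).
\]
For almost every $\zeta'$, the entire function $F(\zeta',\cdot)$ is therefore square integrable on some vertical line. It is also bounded by $C(\zeta')\exp\big(\frac12\max(b\re\zeta_d,a\re\zeta_d)\big)$. By the Paley--Wiener theorem,
\[
F(\zeta)=\int_Ie^{\lambda\zeta_d/2}F_\lambda(\zeta')\,d\lambda .
\]
Formula~\eqref{eq:plancherel} shows that $F_\lambda(\zeta')$ is locally square integrable in $(\lambda,\zeta')$. The Fourier transform in $\im\zeta_d$ preserves the Cauchy--Riemann equations in $\zeta'$, so $F_\lambda$ is entire for almost every $\lambda$. Thus $F\in\mathscr H_y^I$ and $\|F\|_y\le1$, which gives $|F(\eta)|^2\le\K_y^I(\eta,\eta)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
If $y$ is regular, then
\[
\liminf_{n\to\infty}\K_{n,y}(\eta,\eta)\ge\K_y^{I_y}(\eta,\eta),\qquad\eta\in\C^d .
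\]
\end{proposition}

\begin{proof}
We may assume that $I_y\ne\varnothing$ and that $H_{y,\lambda}$ is positive definite on $I_y$, since otherwise the right-hand side vanishes. Let $k$ be a smooth nonzero function with $0\le k\le1$, supported in a compact interval $J\subset I_y$. Define $F(\zeta)$ by the integral~\eqref{eq:model} with the additional factor $k(\lambda)$. By~\eqref{eq:plancherel}, $\|F\|_y^2\le F(\eta)$, and $F(\eta)\to\K_y^{I_y}(\eta,\eta)$ as $k\uparrow1$. So it suffices to show that the lower limit is at least $|F(\eta)|^2/\|F\|_y^2$. Two integrations by parts in $\lambda$ give
\begin{equation}\label{eq:Fdecay}
|F(\zeta)|^2\le Ce^{C|\zeta'|}(1+|\zeta_d|)^{-4}\max_{\lambda\in J}e^{\lambda\re\zeta_d}.
\end{equation}

\textbf{a)} We first transplant $F$ to the box $U_\delta=\{|w'|<\delta,\ |w_d|<\delta^2\}$. Choose $\gamma>0$ so that, for all $\lambda\in J$,
\[
\lambda_-+2\gamma\le\lambda\le\lambda_+-2\gamma,\qquad H_{y,\lambda}(w')-2\gamma|L_y(w')|\ge\gamma|w'|^2 .
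\]
Set $\Xi=|w'|^2+|w_d|^2/\delta^2$. On $U_\delta$, the error terms in~\eqref{eq:taylor} are $O(\delta\,\Xi)$, and
\[
\delta^{-2}\re w_d^2\le2|\re w_d|-\delta^{-2}|w_d|^2\le2|\rho|+2|L_y(w')|-\delta^{-2}|w_d|^2+O(\delta\,\Xi).
\]
Hence, for small $\delta$ and all $\lambda\in J$, we have on $U_\delta$
\begin{equation}\label{eq:peak}
\begin{aligned}
2\re g_y-Q+\lambda\re w_d+\gamma\delta^{-2}\re w_d^2
&\le\lambda\rho+2\gamma|\rho|-\gamma\,\Xi+O(\delta\,\Xi)\\
&\le\max(\lambda_-\rho,\lambda_+\rho)-\tfrac\gamma2\,\Xi .
\end{aligned}
\end{equation}
On $U_\delta\setminus U_{\delta/2}$ we have $\Xi\ge\delta^2/16$. By~\eqref{eq:expansion}, we can therefore fix $\delta$ so small that the right-hand side of~\eqref{eq:peak} is at most $u-c_1$ on this set, where $c_1=\gamma\delta^2/64$.

Define the entire function
\[
G_n=n^{(d+1)/2}\,\big(F\circ\Phi_{n,y}^{-1}\big)\,\exp\Big(ng_y+\frac{n\gamma}{2\delta^2}\,w_d^2\Big),
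\]
and let $\chi\in C_c^\infty(U_\delta)$ satisfy $0\le\chi\le1$, with $\chi=1$ on $U_{\delta/2}$. By~\eqref{eq:Fdecay} and~\eqref{eq:peak},
\begin{equation}\label{eq:shell}
|G_n|^2\le Cn^{d+1}e^{C\sqrt n}\,e^{n(V-c_1)}\qquad\text{on }U_\delta\setminus U_{\delta/2}.
\end{equation}
On $\Omega\cap U_\delta$, the maximum in~\eqref{eq:peak} is nonpositive. Thus, in the variable $\zeta$, the function $n^{-d-1}|G_n|^2e^{-nQ}$ is bounded there by the integrable function $Ce^{C|\zeta'|-\gamma|\zeta'|^2/2}(1+|\zeta_d|)^{-4}$. Since $nw_d^2=\zeta_d^2/n$, dominated convergence gives
\begin{equation}\label{eq:Gnorm}
\|\chi G_n\|\to\|F\|_y,\qquad n^{-(d+1)/2}\big(G_ne^{-ng_y}\big)(\Phi_{n,y}\eta)\to F(\eta).
\end{equation}

\textbf{b)} We now correct $\chi G_n$ to a polynomial. Let $\psi=(1-s)V+s\min_\Omega Q$, with $s\in(0,1)$ so small that $\psi\ge V-c_1/2$ on $U_\delta$. This function is admissible, and $\psi\le(1-s)\Lambda+C$. By~\eqref{eq:shell} and (F3), the equation $\bar\partial v_n=G_n\bar\partial\chi$ has a solution with
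\[
\int_{\C^d}|v_n|^2e^{-n\psi-2\Lambda}dA\le Ce^{-cn}.
\]
The function $p_n=\chi G_n-v_n$ is entire and square integrable with the weight $(1+|z|^2)^{-(1-s)n-2}$. So it is a polynomial of degree at most $(1-s)n+2$, which is at most $n$ for large $n$. Since $\psi\le Q$ on $\Omega$, we have $\|v_n\|^2\le Ce^{-cn}$.

On the ball of radius $1/n$ about $\Phi_{n,y}\eta$, the function $v_n$ is holomorphic and $n\psi\le nV\le nQ+C$. The sub-mean value inequality shows that $|v_n|^2e^{-nQ}\le Cn^{2d}e^{-cn}$ at $\Phi_{n,y}\eta$. Consequently, \eqref{eq:Gnorm} holds with $p_n$ in place of $\chi G_n$ and $G_n$. Using $p_n/\|p_n\|$ in~\eqref{eq:extremal} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

Statement (i) follows from Propositions~\ref{prop:expansion}, \ref{prop:upper}, and~\ref{prop:lower}. We turn to the other claims. Define the rescaled intensity
\[
\beta_n(y,x)=n^{-d-1}B_n\Big(y-\frac xn\,\nu(y)\Big),\qquad y\in\Gamma,\ x\ge0 .
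\]
It is uniformly bounded for $x<nr_0$, and $\beta_n(y,x)=\K_{n,y}(-xe_d,-xe_d)\,(1+o(1))$ for bounded $x$.

\medskip
\noindent\textbf{a)} We first show that the whole mass of the wall is found at depth $O(1/n)$. More precisely, for $f\in C(\Gamma)$ and $T>0$,
\begin{equation}\label{eq:mass}
\limsup_{n\to\infty}\bigg|\,d!\int_\Gamma\int_0^Tf(y)\,\beta_n(y,x)\,dx\,\sigma(dy)-\int_\Gamma f\,d\mu\,\bigg|\le\frac{C\|f\|_\infty}T .
\end{equation}
Indeed, apply (F1) to the test function $f(\pr z)\max(1+\rho(z)/r,0)$ on $\Omega$, where $r<r_0$. Up to $o(1)$, the layer $\{-T/n\le\rho\le0\}$ contributes the first term in~\eqref{eq:mass}. By~\eqref{eq:dom}, the rest contributes at most $C\|f\|_\infty(1/T+r)$. It remains to let $r\to0$.

\medskip
\noindent\textbf{b)} Let $y\in\mathcal S$. By Lemma~\ref{lem:perturb}, Proposition~\ref{prop:expansion} applies to $Q_\eps$ at $y$. Denote the corresponding slopes by $b_\eps(y)\le a_\eps(y)$. By~\eqref{eq:monotone}, as $\eps\downarrow0$, the quantity $a_\eps/(1-\eps)$ decreases to a limit $a(y)$, and $b_\eps/(1-\eps)$ increases to a limit $b(y)\le a(y)$. Since $u\le u_\eps/(1-\eps)$ for every $\eps$, we obtain
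\[
u\le\max(b\rho,a\rho)+o([z]^2)\qquad\text{near }y .
\]
Put $\widetilde I_y=(b(y),a(y))$ for $y\in\mathcal S$, and $\widetilde I_y=\varnothing$ otherwise. The last inequality gives $I_y\subset\widetilde I_y$. Passing to the limit in $H^\eps_{y,\lambda}\ge0$, we see that $H_{y,\lambda}\ge0$ on $\widetilde I_y$, which proves the first claim of the theorem.

Let $\widetilde\K_y=\K_y^{\widetilde I_y}$ and
\[
\beta(y,x)=\widetilde\K_y(-xe_d,-xe_d)=\frac1{4\pi^d}\int_{\widetilde I_y}\lambda e^{-\lambda x}\det H_{y,\lambda}\,d\lambda .
\]
By Proposition~\ref{prop:upper},
\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}\beta_n(y,x)\le\beta(y,x),\qquad y\in\Gamma,\ x\ge0 .
\end{equation}

\medskip
\noindent\textbf{c)} Now we compare the masses. Apply statement (i), Fatou's lemma, and~\eqref{eq:mass} to the potential $Q_\eps$, and let $T\to\infty$. This yields
\[
\frac{d!}{4\pi^d}\int_{\mathcal S}\int_{b_\eps(y)}^{a_\eps(y)}\det H^\eps_{y,\lambda}\,d\lambda\,\sigma(dy)\le\mu_\eps(\Gamma).
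\]
We have $|V_\eps-V|\le\eps\sup_\Omega|Q-\Lambda|$, so $\mu_\eps\to\mu$ weakly by (F2). As $\Gamma$ is closed, it follows that $\limsup_{\eps\to0}\mu_\eps(\Gamma)\le\mu(\Gamma)$. A second application of Fatou's lemma gives
\begin{equation}\label{eq:massineq}
d!\int_\Gamma\int_0^\infty\beta\,dx\,d\sigma\le\mu(\Gamma).
\end{equation}
By~\eqref{eq:limsup} and bounded convergence, the positive part of $\beta_n-\beta$ tends to zero in $L^1(\Gamma\times[0,T])$. Together with~\eqref{eq:mass} and~\eqref{eq:massineq}, this implies
\[
\limsup_{n\to\infty}\int_\Gamma\int_0^T|\beta_n-\beta|\,dx\,d\sigma
=\limsup_{n\to\infty}\int_\Gamma\int_0^T(\beta-\beta_n)\,dx\,d\sigma\le\frac CT .
\]
The left-hand side is nondecreasing in $T$. Therefore
\begin{equation}\label{eq:L1}
\beta_n\to\beta\quad\text{in }L^1(\Gamma\times[0,T])\quad\text{for every }T .
\end{equation}
Inserting this into~\eqref{eq:mass} and letting $T\to\infty$ proves (iii) with $\widetilde I_y$ in place of $I_y$.

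\medskip
\noindent\textbf{d)} We pass from the intensity to the kernel. Fix a small closed ball $\mathcal B$ about $-e_d$ on which $-2<\rho_y<-1/2$ for all $y$. For large $n$, define maps from $\Gamma\times\mathcal B$ to $\Gamma\times[0,3]$ by
\[
\Psi_n(y,\zeta)=\big(\pr(\Phi_{n,y}\zeta),\,-n\rho(\Phi_{n,y}\zeta)\big),\qquad\Psi(y,\zeta)=\big(y,-\rho_y(\zeta)\big).
\]
By~\eqref{eq:scaling}, $\Psi_n\to\Psi$ uniformly.

Suppose that $z\in\Phi_{n,y}(\mathcal B)$, and put $y_0=\pr(z)$. Then $|z-y_0|\le C/n$, $|y-y_0|\le C/\sqrt n$, and the Hermitian product $\langle z-y,\nu(y)\rangle$ is $O(1/n)$. Since $\nu$ is Lipschitz, also $\langle y-y_0,\nu(y_0)\rangle=O(1/n)$. For given $z$, the set of such $y$ thus has measure $O(n^{-(d-1)}\cdot n^{-1})$. By Fubini's theorem, for $f\in L^1(\Gamma\times[0,3])$,
\[
\|f\circ\Psi_n\|_{L^1}
=n^{d+1}\int\big|f(\pr z,-n\rho(z))\big|\;\sigma\{y:z\in\Phi_{n,y}(\mathcal B)\}\,dA(z)\le C\|f\|_{L^1}.
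\]
The same bound clearly holds for $\Psi$. Using~\eqref{eq:L1} and approximating $\beta$ in $L^1$ by continuous functions, we find that $\beta_n\circ\Psi_n\to\beta\circ\Psi$ in $L^1(\Gamma\times\mathcal B)$. On the other hand,
\[
\beta_n\circ\Psi_n=\K_{n,y}(\zeta,\zeta)\,e^{-\Theta_y(\zeta')+o(1)},\qquad
\beta\circ\Psi=\widetilde\K_y(\zeta,\zeta)\,e^{-\Theta_y(\zeta')} .
\]
So every subsequence has a further subsequence along which, for almost every $y$, the diagonals converge almost everywhere on $\mathcal B$. By the discussion after~\eqref{eq:normal}, for these $y$ we have $\K_{n,y}\to\widetilde\K_y$ locally uniformly along that subsequence. This proves (ii) with $\widetilde\K_y$ in place of $\K_y$.

\medskip
\noindent\textbf{e)} It remains to show that, for almost every $y$, replacing $\widetilde I_y$ by $I_y$ changes nothing. If $\det H_{y,\lambda}$ vanishes identically on $\widetilde I_y$, this is clear from $I_y\subset\widetilde I_y$. Otherwise, the determinant is positive on $\widetilde I_y=(b,a)$. For almost every such $y$, we have $\K_{n,y}\to\widetilde\K_y$ along a subsequence. Then~\eqref{eq:normal} gives, for every real $x$,
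\[
\limsup_{n\to\infty}\,n\,u\Big(y+\frac xn\,\nu(y)\Big)\ge\log\int_b^a\lambda e^{\lambda x}\det H_{y,\lambda}\,d\lambda-C,
\]
with $C$ independent of $x$. Dividing by $x$ and letting $x\to+\infty$, we get $\lambda_+(y)\ge a$. Dividing by $x$ and letting $x\to-\infty$, we get $\lambda_-(y)\le b$. Hence $I_y=\widetilde I_y$, and the theorem is proven. \qed

\section{Functional central limit theorem for linear statistics}\label{sec:fclt}

For a Borel function $f$ on $\Gamma\times[0,\infty)$, set $f^{(n)}(z)=f(\pr z,-n\rho(z))$ if $-r_0<\rho(z)\le0$, and $f^{(n)}(z)=0$ otherwise. The second argument is the \emph{depth} of $z$ in the hard-edge scaling. If $f$ is bounded, we write $\widehat f(y,\lambda)=\int_0^\infty f(y,x)\lambda e^{-\lambda x}dx$.

Given a bounded real Borel function $\varphi$ on $\Gamma\times[0,\infty)$, put $\varphi_t(y,x)=\varphi(y,x)\one[x\le t]$. As in~\cite{B}, we regard the linear statistic
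\[
S_n(t)=\frac1N\sum_{z\in\mathscr Z_n}\varphi_t^{(n)}(z),\qquad t\ge0,
\]
as a random element of the space $D[0,\infty)$ of c\`adl\`ag functions, with the locally uniform topology and the cylindrical $\sigma$-algebra.

\begin{theorem}[Functional CLT for linear statistics]\label{thm:fclt}
With $\m$ as in~\eqref{eq:m}, set
\[
m_k(t)=\int\widehat{\varphi_t^k}\,d\m,\quad k=1,2,\qquad
m_{12}(t_1,t_2)=\int\widehat{\varphi_{t_1}}\,\widehat{\varphi_{t_2}}\,d\m .
\]
Then $\E S_n\to m_1$ locally uniformly, and
\[
X_n=\sqrt N\,(S_n-\E S_n)\xrightarrow{\ \mathrm d\ }G\qquad\text{in }D[0,\infty),
\]
where $G$ is a continuous centered Gaussian process with
\[
\E\,G(t_1)G(t_2)=m_2(t_1\wedge t_2)-m_{12}(t_1,t_2).
\]
Moreover, for every $t\ge0$,
\begin{equation}\label{eq:mgf}
\lim_{n\to\infty}\frac1N\log\E\,e^{NS_n(t)}=\int\log\Big(\int_0^\infty e^{\varphi_t(y,x)}\lambda e^{-\lambda x}dx\Big)\,\m(dy,d\lambda).
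\end{equation}
\end{theorem}

\begin{remark}
These are the limits one would obtain by placing non-random pairs $(y_j,\lambda_j)$ with density $N\m$, and giving the $j$-th particle an independent exponential depth of rate $\lambda_j$. In this sense, Kostlan's independence holds asymptotically at every $C^3$ wall, although there is no symmetry to produce it for finite $n$.
\end{remark}

\begin{remark}
Let $Q=|z|^2$, and let $\Omega$ be the centered ball of radius $R<1$. Then $V=|z|^2$ on $\Omega$, and $V=R^2+\log(|z|^2/R^2)$ outside. Thus
\[
I_y=\Big(0,\frac2R-2R\Big),\qquad\det H_{y,\lambda}=\Big(1+\frac\lambda{2R}\Big)^{d-1},
\]
and $\m$ has total mass $1-R^{2d}$. For $d=1$ the rates are uniform, and after a change of scale $G$ is the process found in~\cite{B}. For $d\ge2$, the Levi form tilts the law of the rates.
\end{remark}

\begin{remark}
Our argument gives no rate of convergence in Theorem~\ref{thm:kernel}. For this reason we center by $\E S_n$ and not by $m_1$.
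\end{remark}

The cumulants of linear statistics are combinations of traces of products of Toeplitz operators, so we begin with these traces.

\subsection{Traces of Toeplitz operators}

Let $\Pi_n$ be the orthogonal projection in $L^2(\Omega,dA)$ onto the functions $pe^{-nQ/2}$ with $\deg p\le n$, and put $T_n(f)=\Pi_nf^{(n)}\Pi_n$. Since $\beta_n$ is bounded, the operator norm and the trace norm satisfy
\begin{equation}\label{eq:norms}
\|T_n(f)\|\le\|f\|_\infty,\qquad
\|T_n(f)\|_1\le\int_\Omega|f^{(n)}|B_n\,dA\le CN\|f\|_{L^1(\Gamma\times[0,\infty))}.
\end{equation}

\begin{proposition}\label{prop:traces}
Let $f_1,\dots,f_k$ be bounded Borel functions with compact support in $\Gamma\times[0,\infty)$. Then
\[
\frac1N\Tr T_n(f_1)\cdots T_n(f_k)\longrightarrow\int\widehat f_1\cdots\widehat f_k\,d\m .
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:norms} and the bound $\int|\widehat f|\,d\m\le C\|f\|_{L^1}$, we may assume that the $f_j$ are continuous. By Theorem~\ref{thm:kernel}(ii), it suffices to work along a subsequence for which $\K_{n,y}\to\K_y$ for almost every $y$.

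Write $A_n=\Pi_nT_n(f_2)\cdots T_n(f_k)$, and let $k_z$ be the reproducing vector of the range of $\Pi_n$ at $z$, so that $\langle k_z,k_z\rangle=B_n(z)$. With $z=y-x\nu(y)/n$, the normalized trace equals
\begin{equation}\label{eq:trace}
\frac{n^d}N\int_\Gamma\int_0^\infty f_1(y,x)\;n^{-d-1}\langle A_nk_z,k_z\rangle\,\big(1+O(1/n)\big)\,dx\,\sigma(dy),
\end{equation}
and the integrand is uniformly bounded.

Fix $x>0$ and a point $y$ at which the kernels converge. Embed $L^2(\Omega)$ isometrically into $L^2(\C^d)$ by
\[
v\mapsto n^{-(d+1)/2}\big(\one_\Omega\,v\,e^{-in\im g_y}\big)\circ\Phi_{n,y}.
\]
Then $\Pi_n$ becomes an orthogonal projection in $L^2(\C^d)$. By~\eqref{eq:scaling}, its kernel converges almost everywhere, and boundedly on compact sets, to the kernel of the orthogonal projection $\Pi$ onto
\[
\big\{Fe^{-\Theta_y/2}\one[\rho_y<0]:F\in\mathscr H_y^{I_y}\big\}.
\]
So $\Pi_n\to\Pi$ weakly, and hence strongly, because all of these operators are orthogonal projections. Multiplication by $f_j^{(n)}$ converges strongly to multiplication by $f_j(y,-\rho_y)\one[\rho_y<0]$. Up to unimodular constants, the vectors $n^{-(d+1)/2}k_z$ converge almost everywhere to the vector associated with $\K_y(\cdot,-xe_d)$. Their norms converge as well, so they converge in $L^2$.

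By polarization of~\eqref{eq:plancherel}, the compression of $f_j(y,-\rho_y)$ to the range of $\Pi$ multiplies each $F_\lambda$ by $\widehat f_j(y,\lambda)$. Therefore
\[
n^{-d-1}\langle A_nk_z,k_z\rangle\to\frac1{4\pi^d}\int_{I_y}\lambda e^{-\lambda x}\,\widehat f_2(y,\lambda)\cdots\widehat f_k(y,\lambda)\,\det H_{y,\lambda}\,d\lambda .
\]
Dominated convergence in~\eqref{eq:trace} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fclt}}

\noindent\textbf{a)} The $k$-th cumulant of $\sum_{z\in\mathscr Z_n}f^{(n)}(z)$ is (see A.~Soshnikov~\cite{S})
\[
C_k(f)=\sum_{l=1}^k\frac{(-1)^{l-1}}l\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge1}}\frac{k!}{k_1!\cdots k_l!}\,\Tr T_n(f^{k_1})\cdots T_n(f^{k_l}).
\]
By~\eqref{eq:norms},
\begin{equation}\label{eq:cumulant}
|C_k(f)|\le C(k)\,N\,\|f\|_\infty^{k-1}\|f\|_{L^1}.
\end{equation}
Take $f=\sum_jc_j\varphi_{t_j}$. Then the cumulants of $\sum_jc_jX_n(t_j)$ of order $k\ge3$ are $O(N^{1-k/2})$. By Proposition~\ref{prop:traces},
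\[
\frac{C_1(f)}N\to\int\widehat f\,d\m,\qquad
\frac{C_2(f)}N\to\int\Big(\widehat{f^2}-\big(\widehat f\,\big)^2\Big)\,d\m .
\]
This proves the finite-dimensional convergence of $X_n$ to $G$, and the pointwise convergence of $\E S_n$ to $m_1$. The latter is locally uniform, because the functions $\E S_n$ are uniformly Lipschitz by~\eqref{eq:cumulant}.

\medskip
\noindent\textbf{b)} For tightness, we split $\varphi$ into its positive and negative parts and assume that $\varphi\ge0$. Applying~\eqref{eq:cumulant} to $\varphi_t-\varphi_s$ gives
\[
\E\big(X_n(t)-X_n(s)\big)^4\le C\big(|t-s|^2+|t-s|/N\big).
\]
Let $\widetilde X_n$ be the piecewise linear interpolation of $X_n$ on the grid $N^{-1}\mathbb Z$. Then $\E(\widetilde X_n(t)-\widetilde X_n(s))^4\le C|t-s|^2$, so $\widetilde X_n$ is tight in $C[0,T]$ for every integer $T$, by Kolmogorov's criterion.

Let $\Delta_n$ be the largest absolute increment of $X_n$ between neighboring grid points of $[0,T]$. The same moment bound gives $\E\Delta_n^4\le CT/N$. Since $S_n$ is nondecreasing and $\E S_n$ is Lipschitz,
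\[
\sup_{[0,T]}|X_n-\widetilde X_n|\le2\Delta_n+CN^{-1/2}\longrightarrow0
\]
in probability. This proves the convergence in $D[0,\infty)$ and the continuity of $G$.

\medskip
\noindent\textbf{c)} Put $f=e^{\varphi_t}-1$, so that $\E\,e^{NS_n(t)}=\det(1+T_n(f))$. The eigenvalues of $T_n(f)$ and the values of $\widehat f$ lie in a fixed compact subinterval of $(-1,\infty)$. On this interval, approximate $\log(1+s)$ uniformly by polynomials without a constant term. As $T_n(f)$ has rank at most $N$, Proposition~\ref{prop:traces} yields
\[
\frac1N\Tr\log\big(1+T_n(f)\big)\to\int\log\big(1+\widehat f\,\big)\,d\m,
\]
which is~\eqref{eq:mgf}. \qed

\section{Functional central limit theorem for the first hitting time}\label{sec:hitting}

Suppose now that $\varphi$ is bounded, continuous, and positive, and that $\mu(\Gamma)>0$. Then
\[
m_1'(t)=\int\varphi(y,t)\,\lambda e^{-\lambda t}\,\m(dy,d\lambda)
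\]
is continuous and positive, so $m_1$ has a $C^1$ inverse $\tau$ on $[0,h_*)$, where $h_*=m_1(\infty)$. With the convention $\inf\varnothing=\infty$, define
\[
R_n(h)=\inf\{t\ge0:S_n(t)>h\},\qquad\tau_n(h)=\inf\{t\ge0:\E S_n(t)>h\}.
\]
For $\varphi=1$, the variable $R_n(h)$ is the depth of the $(\lfloor hN\rfloor+1)$-th particle, counted from the wall. On any compact subset of $[0,h_*)$, both functions are finite with probability tending to one.

\begin{theorem}[Functional CLT for the first hitting time]\label{thm:hitting}
Under the above assumptions, $\tau_n\to\tau$ locally uniformly on $[0,h_*)$, and
\[
\sqrt N\begin{bmatrix}S_n-\E S_n\\R_n-\tau_n\end{bmatrix}
\xrightarrow{\ \mathrm d\ }
\begin{bmatrix}G\\-\tau'\cdot G\circ\tau\end{bmatrix}
\]
in $D[0,\infty)\times D[0,h_*)$, with the product of the locally uniform topologies.
\end{theorem}

\begin{proof}
Fix $h_0<h_*$, and choose $T$ with $m_1(T)>h_0$. For large $n$, the function $M_n=\E S_n$ is $C^1$ on $[0,T]$, with
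\[
M_n'(t)=\frac{n^d}N\int_\Gamma\varphi(y,t)\,\beta_n(y,t)\,\big(1+O(1/n)\big)\,\sigma(dy).
\]
By Theorem~\ref{thm:kernel}(ii) and bounded convergence, $M_n'\to m_1'$ uniformly on $[0,T]$. In particular, $M_n'\ge c$ there, and $\tau_n\to\tau$ uniformly on $[0,h_0]$.

By Theorem~\ref{thm:fclt}, with probability tending to one we have $S_n(T)>h_0$, and so $R_n\le T$ on $[0,h_0]$. Almost surely, the depths of the particles in the layer are positive and distinct. Hence $0\le S_n(R_n(h))-h\le\|\varphi\|_\infty/N$. Since $M_n(\tau_n(h))=h$, we obtain, uniformly in $h\le h_0$,
\[
\sqrt N\,\big(M_n(R_n(h))-M_n(\tau_n(h))\big)=-X_n(R_n(h))+O(N^{-1/2}).
\]
The right-hand side is uniformly bounded in probability. Thus $R_n-\tau_n\to0$, and therefore $R_n\to\tau$, uniformly on $[0,h_0]$ in probability. The processes $X_n$ are asymptotically equicontinuous, because they converge to a continuous limit. The mean value theorem now gives
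\[
\sup_{h\le h_0}\Big|\sqrt N\big(R_n(h)-\tau_n(h)\big)+\tau'(h)\,X_n(\tau(h))\Big|\longrightarrow0
\]
in probability. The joint convergence follows from Theorem~\ref{thm:fclt} and the continuous mapping theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACC} Y.~Ameur, C.~Charlier, and J.~Cronvall, \emph{Random normal matrices: eigenvalue correlations near a hard wall}, J. Stat. Phys. \textbf{191} (2024).

\bibitem{ACCL} Y.~Ameur, C.~Charlier, J.~Cronvall, and J.~Lenells, \emph{Exponential moments for disk counting statistics at the hard edge of random normal matrices}, J. Spectr. Theory \textbf{13} (2023), 841--902.

\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. \textbf{37} (1976), 1--44.

\bibitem{B} S.~Berezin, \emph{Functional central limit theorems for constrained Mittag-Leffler ensemble in hard edge scaling}, Electron. J. Probab. (2025).

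\bibitem{Ber05} R.~J.~Berman, \emph{Holomorphic Morse inequalities on manifolds with boundary}, Ann. Inst. Fourier \textbf{55} (2005), 1055--1103.

\bibitem{Ber09} R.~J.~Berman, \emph{Bergman kernels for weighted polynomials and weighted equilibrium measures of $\C^n$}, Indiana Univ. Math. J. \textbf{58} (2009), 1921--1946.

\bibitem{Ber10} R.~J.~Berman, \emph{Bergman kernels and equilibrium measures for polarized pseudo-concave domains}, Internat. J. Math. \textbf{21} (2010), 77--115.

\bibitem{Ber18} R.~J.~Berman, \emph{Determinantal point processes and fermions on polarized complex manifolds: bulk universality}, in: Algebraic and Analytic Microlocal Analysis, Springer Proc. Math. Stat. \textbf{269} (2018), 341--393.

\bibitem{BBWN} R.~J.~Berman, S.~Boucksom, and D.~Witt Nystr\"om, \emph{Fekete points and convergence towards equilibrium measures on complex manifolds}, Acta Math. \textbf{207} (2011), 1--27.

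\bibitem{BS} T.~Bloom and B.~Shiffman, \emph{Zeros of random polynomials on $\C^m$}, Math. Res. Lett. \textbf{14} (2007), 469--479.

\bibitem{CW} J.~Cronvall and A.~Wennman, \emph{A direct approach to soft and hard edge universality for random normal matrices}, arXiv:2511.18628.

\bibitem{H} L.~H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{K} E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{L} D.~S.~Lubinsky, \emph{Universality type limits for Bergman orthogonal polynomials}, Comput. Methods Funct. Theory \textbf{10} (2010), 135--154.

\bibitem{Seo} S.-M.~Seo, \emph{Edge behavior of two-dimensional Coulomb gases near a hard wall}, Ann. Henri Poincar\'e \textbf{23} (2022), 2247--2275.

\bibitem{S} A.~Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. \textbf{30} (2002), 171--187.

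\bibitem{T} V.~Totik, \emph{Christoffel functions on curves and domains}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2053--2087.

\bibitem{W} J.~B.~Walsh, \emph{Continuity of envelopes of plurisubharmonic functions}, J. Math. Mech. \textbf{18} (1968), 143--148.

\bibitem{ZS} K.~\.Zyczkowski and H.-J.~Sommers, \emph{Truncations of random unitary matrices}, J. Phys. A \textbf{33} (2000), 2045--2057.

\end{thebibliography}

\end{document}
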